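\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
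\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\spe}{\operatorname{sp}}

\begin{document}

\title[Derived equivalences and the affine Weyl group]{Derived equivalences of symplectic resolutions and the affine Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every derived equivalence between two symplectic resolutions of a conical symplectic variety deforms to an isomorphism of their smoothings, up to a line bundle and a shift. Consequently it acts on K-theory through the extended affine Namikawa Weyl group. As an application, every equivalence across the stratified Mukai flop acts on K-theory by the $\mathfrak{sl}_2$ reflection, up to a sign and a line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equivalences of symplectic resolutions}

Let $Y=\Spec R$ be a conical symplectic variety and let $X,X'$ be two projective symplectic resolutions of $Y$, possibly equal. An {\bf equivalence over $Y$} is an $R$-linear exact equivalence
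$$\Phi:D(X)\xrightarrow{\sim}D(X')$$
of bounded derived categories of coherent sheaves.

Several constructions of such equivalences are known. Cautis, Kamnitzer and Licata \cite{CKL} obtain one for cotangent bundles of complementary Grassmannians by lifting the reflection element of $SL_2$. Bezrukavnikov and Riche \cite{BR} lift the affine Weyl group to a braid group acting on the Springer resolution. Kaledin \cite{K2} and Boger \cite{Bo} use quantization in positive characteristic.

The first two constructions start from a symmetry of the Grothendieck group and lift it. It is natural to ask the converse question: which isomorphisms $K(X)\to K(X')$ can be lifted at all?

\subsection{Deformation of an equivalence}

Namikawa attached to $Y$ a finite reflection group $W$. For each $w\in W$ there are one-parameter deformations of $X$ and $X'$ whose general fibres are identified by $w$. The graphs of these identifications have a flat limit
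$$Z_w\subset X\times_YX',$$
and $\sO_{Z_w}$ induces a ring isomorphism $\mu_w:K(X)\to K(X')$.

Our main result, Theorem \ref{th:main}, says that every equivalence over $Y$ acts on K-theory by
$$a\longmapsto\pm[L]\cdot\mu_w(a)$$
for some $w\in W$ and $L\in\Pic(X')$. Moreover its kernel has the class of $\pm\,\sO_{Z_w}\otimes L$. We assume nothing about the origin of $\Phi$, its cohomological amplitude or its compatibility with a group action.

In particular, the autoequivalences of $D(X)$ over $Y$ act on $K(X)$ through $\{\pm1\}\times(\Pic(X)\rtimes W)$. Also, if $X\dashrightarrow X'$ is not an isomorphism, then no equivalence over $Y$ has its kernel supported on the graph. The same method shows that a given algebra arises from a tilting bundle on $X$ in at most $|W|$ ways, up to twisting by line bundles.

\subsection{Application to stratified Mukai flops}

Take $X=T^\star\bG(k,N)$ and $X'=T^\star\bG(N-k,N)$ with $0<2k<N$. Then $W$ is trivial. So in K-theory the equivalence of \cite{CKL} is the only one, up to a sign and a line bundle. Every kernel must have multiplicity $\pm1$ along each of the $k+1$ components of the fibre product (Corollary \ref{cor:mukai}). For $k=1$ this contains the observation of Kawamata \cite{Ka} and Namikawa \cite{N1} that pulling back to the common blowup and pushing forward is not an equivalence.

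\subsection{Earlier work and limitations}

For resolutions of $A_n$ surface singularities, Ishii and Uehara \cite{IU} found generators of the autoequivalence group. For compact hyperk\"ahler varieties, Taelman \cite{T} constrained the action of an equivalence on cohomology.

The idea of deforming an equivalence until it becomes a graph is due to Huybrechts, Macr\`i and Stellari \cite{HMS}, in the case of K3 surfaces. Huybrechts \cite{H} applied it to Chow groups. Isomorphisms defined by limits of graphs appear for stratified flops in \cite{N2} and \cite{FW}. Our deformation is built from Rickard's lifting of tilting complexes \cite{R2} and from moduli of representations. Losev \cite{L} used Poisson deformations to classify Procesi bundles, and Corollary \ref{cor:tilting} extends the upper bound in his classification.

Our result falls short of a description of all equivalences, since we do not determine those which act trivially on K-theory. It also says nothing about the existence of equivalences for general flops, which is the Bondal--Orlov conjecture.

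\section{Limits of graphs and the main theorem}

We first recall the deformation theory of symplectic resolutions. Then we define the maps $\mu_w$ and state the theorem. We work over $\C$, and $K(\cdot)$ denotes the Grothendieck group of coherent sheaves or of finitely generated modules.

\subsection{Conical symplectic resolutions}\label{sec:facts}

Let $Y=\Spec R$ be a normal affine variety of dimension $2n$, where $R$ is graded in non-negative degrees and $R_0=\C$. We assume that its smooth locus carries a symplectic form which is homogeneous of positive degree. A {\bf symplectic resolution} is a projective resolution $X\to Y$ on which this form extends to a symplectic form. The $\C^\times$ action lifts to $X$, and $H^i(X,\sO_X)=0$ for $i>0$.

We use the following results of Kaledin. Tilting bundles are recalled in section \ref{sec:tilting}.
\begin{enumerate}
\item[(K1)] The map $X\to Y$ is semismall \cite{K1}. Hence $Z:=X\times_YX'$ has dimension $2n$ for any two symplectic resolutions.
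\item[(K2)] The variety $X$ carries a tilting bundle \cite[Theorems 1.4 and 1.8]{K2}.
\end{enumerate}

We also use the following results of Namikawa \cite{N3,N4,N5,N6}. They are summarized in \cite[section 2]{BPW}.
\begin{enumerate}
\item[(N1)] There is a smooth $\C^\times$-equivariant Poisson deformation $\fX\to\h:=H^2(X,\C)$ of $X$. The affine variety $\fY=\Spec\sO(\fX)$ is flat over $\h$ with central fibre $Y$, and $\C^\times$ contracts both $\fY$ and $\h$ to a point. The map $\fX\to\fY$ is projective. It is an isomorphism over the set $\h^\circ$ where $\fY$ has smooth fibres, and $\h^\circ$ is the complement of finitely many linear hyperplanes.
\item[(N2)] The family $\fY\to\h$ does not depend on the resolution. A finite reflection group $W$ of $\h$ acts on $\fY$ by Poisson automorphisms, compatibly with $\fY\to\h$ and trivially on $Y$. It is a product of Weyl groups, one for each symplectic leaf of $Y$ of codimension two.
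\item[(N3)] Every formal Poisson deformation of $X$ over $\C[[t]]$ is the pullback of $\fX$ along a formal arc in $\h$ through $0$. If two such arcs give isomorphic Poisson deformations of $Y$, then they have the same image in $\h/W$.
\end{enumerate}
We write $\fX'$ for the deformation of $X'$, and $\fY^\circ$ for the part of $\fY$ over $\h^\circ$. Thus $\fY^\circ$ is an open subset of both $\fX$ and $\fX'$.

\subsection{Action of $W$ on the Grothendieck group}

Fix $\lambda\in\h^\circ$. A subscript $\lambda$ will denote pullback along $\mathbb{A}^1\to\h$, $t\mapsto t\lambda$. For $w\in W$ we have maps
$$\fX_\lambda\longrightarrow\fY_\lambda\xrightarrow[\sim]{\ w\ }\fY_{w\lambda}\longleftarrow\fX'_{w\lambda}$$
which are isomorphisms over $t\neq0$. Let $\Gamma_w\subset\fX_\lambda\times_{\fY_\lambda}\fX'_{w\lambda}$ be the closure of the resulting graph. Let $Z_w\subset Z$ be its scheme-theoretic fibre over $t=0$. Then $Z_w$ has pure dimension $2n$. Denote by
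$$\mu_w:K(X)\to K(X')$$
the map induced by the kernel $\sO_{Z_w}$.

\begin{Proposition}\label{prop:mu}
The map $\mu_w$ is a ring isomorphism which does not depend on $\lambda$. It takes classes of line bundles to classes of line bundles. If $X=X'$ then $\mu_{v}\mu_{w}=\mu_{vw}$.
\end{Proposition}

\begin{proof}
We first check that restriction $K(\fX)\to K(X)$ is onto. Every component $F$ of $\fX^{\C^\times}$ lies in $X$. The attracting cells $\fX_F$ cover $\fX$, and they can be ordered so that their successive unions are closed. The cell $X_F$ of $X$ is cut out transversally in $\fX_F$ by the coordinates on $\h$. Both cells are affine space bundles over $F$, so $K(\fX_F)\to K(X_F)$ is bijective. Surjectivity now follows from the localization sequences, which commute with derived restriction to $0\in\h$.

By Lemma \ref{lem:sp} below, the restriction $K(\fX_\lambda)\to K(X)$ factors through $K(\fX_\lambda\setminus X)$. Hence $K(\fX)\to K(X)$ factors through the quotient $K(\fY^\circ)$. We obtain a surjective ring homomorphism $s:K(\fY^\circ)\to K(X)$, independent of $\lambda$, and similarly $s':K(\fY^\circ)\to K(X')$.

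Since $\Gamma_w$ is flat over $\mathbb{A}^1$, the functor with kernel $\sO_{\Gamma_w}$ commutes with restriction to $t=0$. Over $t\neq0$ it is $w_*$. Therefore
$$\mu_w\circ s=s'\circ w_*.$$
The same formula holds with $X$ and $X'$ exchanged and $w$ inverted. All the claims except the one about line bundles follow from these formulas and the surjectivity of $s$ and $s'$.

Taking determinants shows that any line bundle on $X$ extends to $\fX$. Any line bundle on $\fY^\circ$ extends to the smooth variety $\fX'$. This gives the remaining claim.
\end{proof}

So the {\bf extended affine Weyl group} $\Pic(X)\rtimes W$ acts on $K(X)$, with $\Pic(X)$ acting by multiplication.

\subsection{The main theorem}

\begin{Theorem}\label{th:main}
Let $\Phi:D(X)\to D(X')$ be an equivalence over $Y$. Then there are $w\in W$, $L\in\Pic(X')$ and $d\in\Z$ with the following properties.
\begin{enumerate}
\item The map on Grothendieck groups is $[\Phi](a)=(-1)^d\,[L]\cdot\mu_w(a)$.
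\item If $\Phi$ is the Fourier--Mukai functor of a kernel $\sK$ supported on $Z$, then
$$[\sK]=(-1)^d\,[\sO_{Z_w}\otimes L]\quad\text{in }K(Z).$$
\end{enumerate}
\end{Theorem}

Here a complex with set-theoretic support in $Z$ has a class in $K(Z)$ by d\'evissage.

\begin{Remark}
Linearity over $R$ is only a normalization. Suppose $\Phi$ is any $\C$-linear exact equivalence between resolutions of conical symplectic varieties $Y$ and $Y'$, and let $E'$ be a tilting bundle on $X'$. The centre of $\End(\Phi^{-1}E')$ is $R$ by \cite{R1}. So the isomorphism $\End(\Phi^{-1}E')\cong\End(E')$ identifies $Y'$ with $Y$. This makes $X'$ a crepant, hence symplectic, resolution of $Y$. The proof uses $R$-linearity only for this one isomorphism of algebras, so it applies to $\Phi$.
\end{Remark}

\subsection{Relation to spherical twists and outline of the proof}

Consider $X=X'=T^\star\p^1$, where $W=\Z/2$. For $w=1$ the scheme $Z_w$ is the diagonal. For $w\neq1$ it is the union of the diagonal and $\p^1\times\p^1$, which is the support of the kernel of a spherical twist. The square of that twist has $w=1$, although it is not a shifted line bundle. It becomes trivial on the general fibre of the deformation, where the curve $\p^1$ disappears.

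We show that every equivalence behaves in this way. A tilting bundle $E'$ on $X'$ gives a tilting complex $\Phi^{-1}(E')$ on $X$. This complex lifts to the smoothing of $X$, so we get a deformation $B$ of the algebra $\End(E')$.

A general deformation of $\End(E')$ corresponds to a noncommutative deformation of $X'$. The main step, in section \ref{sec:deform}, is to show that $B$ comes from a commutative one. This holds over the smooth locus of $Y$, and we show that it then holds everywhere. Finally we use (N3) to identify the new deformation of $X'$, and we compute on the general fibre.

\section{Preliminaries}

\subsection{Notation}

Put $V=\C[[t]]$ and $V_k=V/t^k$. In this section and the next, $Y=\Spec R$ may be any normal affine variety. The varieties $X,X'$ are projective resolutions of $Y$ whose structure sheaves have no higher cohomology.

We fix a $t$-adically complete flat $V$-algebra $\hR$ with $\hR/t\hR=R$. It is a noetherian domain. We write $R_k=\hR/t^k\hR$ and $S=\hR[1/t]$.

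A {\bf deformation of $X$ over $\hR$} is a projective $\hR$-scheme $\sX$, flat over $V$, whose fibre over $t=0$ is the $R$-scheme $X$. Every non-empty closed subset of $\sX$ meets $X$. So $\sX$ is regular and connected. By Nakayama's lemma, $\mathrm{R}\Gamma(\sX,\sO)=\hR$. A subscript $\eta$ denotes restriction to $t\neq0$.

\subsection{Specialization}

\begin{Lemma}\label{lem:sp}
Let $t$ be a central element of a noetherian ring $\Lambda$. The rule
$$M\longmapsto[M/tM]-[\ker(t|_M)]$$
induces a homomorphism $\spe:K(\Lambda[1/t])\to K(\Lambda/t\Lambda)$.

The same holds for a function $t$ on a noetherian scheme. If the scheme is regular and separated, and $t$ defines a regular divisor, then $\spe$ is a ring homomorphism.
\end{Lemma}

\begin{proof}
The rule is additive by the snake lemma. It vanishes on modules killed by $t$, hence on modules killed by a power of $t$. Now apply the localization sequence. In the last case the rule is derived restriction to the divisor, which is multiplicative.
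\end{proof}

\subsection{Tilting complexes}\label{sec:tilting}

An object $T$ is a {\bf tilting complex} if $\Hom(T,T[i])=0$ for $i\neq0$ and $T$ generates the bounded derived category under shifts, cones and summands. A {\bf tilting bundle} is a tilting complex which is a vector bundle. Duals and external tensor products of tilting bundles are tilting. We write $\add T$ for the category of summands of finite sums of copies of $T$.

If $E$ is a tilting bundle on $X$, then $\End(E)$ is a finite $R$-algebra of finite global dimension. The functor $\RHom(E,-)$ identifies $D(X)$ with the bounded derived category of finitely generated $\End(E)$-modules \cite[Theorem 7.6]{HV}. In particular $D(X)$ is the homotopy category of bounded complexes in $\add E$. Finiteness of global dimension is a derived invariant, so it also holds for $\End(T)$ when $T$ is any tilting complex.

The next lemma is a version of Rickard's lifting theorem \cite{R2}.

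\begin{Lemma}\label{lem:lift}
Let $\sX$ be a deformation of $X$ over $\hR$. Assume that $X$ has a tilting bundle, and let $T\in D(X)$ be a tilting complex.
\begin{enumerate}
\item Any $\sT\in D(\sX)$ which restricts to $T$ is a tilting complex. The algebra $B=\End(\sT)$ is finite over $\hR$ and has no $t$-torsion, and $B/tB=\End(T)$.
\item Such a $\sT$ exists. It is a vector bundle if $T$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The modules $H^i=\Hom(\sT,\sT[i])$ are finite over $\hR$, and there are exact sequences
$$\Hom(T,T[i-1])\to H^i\xrightarrow{t}H^i\to\Hom(T,T[i])\to H^{i+1}.$$
Nakayama's lemma gives $H^i=0$ for $i\neq0$. The claims about $B$ follow.

The element $t$ is central, regular and in the radical of $B$, and $B/tB$ has finite global dimension. So $B$ has finite global dimension. Thus for $F\in D(\sX)$ the complex $\RHom(\sT,F)$ is perfect over $B$. The cone of
$$\RHom(\sT,F)\otimes^{\mathrm{L}}_B\sT\to F$$
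is right orthogonal to $\sT$. Its restriction to $X$ is then right orthogonal to $T$, hence zero. So the support of the cone misses $X$, and the cone vanishes. Therefore $\sT$ generates.

(2) A tilting bundle $E$ lifts to each infinitesimal neighbourhood of $X$, because $\Ext^2(E,E)=0$. By Grothendieck's existence theorem it lifts to a bundle $\sE$ on $\sX$.

Write $T$ as a bounded complex in $\add E$. By (1) applied to $\sE$, and lifting of idempotents, its terms and its differential $\partial$ lift to $\add\sE$. Suppose that $\partial^2\equiv0$ modulo $t^k$. Then $t^{-k}\partial^2$ reduces to a chain map $T\to T[2]$, which is homotopic to zero. Subtracting $t^k$ times a lift of the homotopy from $\partial$, we get $\partial^2\equiv0$ modulo $t^{k+1}$. These corrections converge $t$-adically and give $\sT$.
\end{proof}

\section{Deforming a resolution by means of its tilting algebra}\label{sec:deform}

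The goal of this section is the following result, on which the proof of Theorem \ref{th:main} rests.

\begin{Theorem}\label{th:deform}
Let $E'$ be a tilting bundle on $X'$ and put $A'=\End(E')$. Let $B$ be a finite $\hR$-algebra without $t$-torsion, with an isomorphism of $R$-algebras $B/tB\cong A'$.
\begin{enumerate}
\item There are a deformation $\sX'$ of $X'$ over $\hR$, a lift $\sE'$ of $E'$ to $\sX'$, and an isomorphism of $\hR$-algebras $B\cong\End(\sE')$ which lifts the given one.
\item Suppose that $B[1/t]\cong\End_S(Q)$ as $S$-algebras, for a finitely generated projective $S$-module $Q$. Then $\sX'_\eta\to\Spec S$ is an isomorphism. Moreover $\sE'_\eta\cong Q\otimes M$ as $B$-modules, for some line bundle $M$.
\end{enumerate}
\end{Theorem}

Let $r$ be the rank of $E'$ and put $B_k=B/t^kB$. Let $\Rep(B_k)$ be the affine $V_k$-scheme of $V_k$-algebra homomorphisms from $B_k$ to $r\times r$ matrices. It is of finite type, $PGL_r$ acts on it, and its closed fibre is $\Rep(A')$.

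\subsection{The resolution as a moduli space}

Let $P\to X'$ be the $PGL_r$-torsor of frames of $E'$ taken up to a scalar. The algebra $A'$ acts on each fibre $E'_x$. This gives an equivariant map $P\to\Rep(A')$.

\begin{Lemma}\label{lem:open}
The map $P\to\Rep(A')$ is an open immersion.
\end{Lemma}

\begin{proof}
The equivalence $\mathrm{R}\Gamma(X',E'\otimes-)$ sends $\sO_x$ to the module $E'_x$. So these modules are pairwise non-isomorphic and have only scalar endomorphisms. Hence our map is injective on closed points.

The equivalence also shows that the Kodaira--Spencer map
$$T_xX'=\Ext^1(\sO_x,\sO_x)\to\Ext^1_{A'}(E'_x,E'_x)$$
is bijective. The tangent spaces of $P$ and $\Rep(A')$ are extensions of these two spaces by $\mathfrak{pgl}_r$. So our map is bijective on Zariski tangent spaces.

Let $m=\dim P$. The completed local ring of $\Rep(A')$ at a point of the image is thus a quotient of a power series ring in $m$ variables. It also surjects onto the completed local ring of $P$, which is a power series ring in $m$ variables. So this surjection is an isomorphism. The map is therefore \'etale and injective.
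\end{proof}

\subsection{Flatness of the moduli space}

Let $P_k\subset\Rep(B_k)$ be the open subscheme whose underlying space is $P$.

\begin{Lemma}\label{lem:smooth}
The scheme $P_k$ is smooth over $V_k$. The ring $R_k$ acts by scalars in the universal representation on $P_k$.
\end{Lemma}

\begin{proof}
Let $U\subset Y$ be a dense open set over which $X'\to Y$ is an isomorphism, and let $U_k\subset\Spec R_k$ be its thickening. We first work over $U$.

The algebra $A'$ is Azumaya of degree $r$ on $U$. Since $B_k$ and $R_k$ are flat over $V_k$, the algebra $B_k$ is locally free on $U_k$, and so it is Azumaya there. On the part of $P_k$ over $U$, the image of $B_k$ spans the matrix algebra, because it does so at closed points. Hence the central subring $R_k$ acts there by scalars. It follows that this part of $P_k$ is the scheme of trivializations of the Azumaya algebra $B_k|_{U_k}$. That is a $PGL_r$-torsor over $U_k$, so it is flat over $V_k$.

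Now let $N$ be any affine open subscheme of $P_k$. Its closed fibre $N_1$ is smooth. Let $\widetilde N$ be a smooth affine lift of $N_1$ to $V_k$. By smoothness, the inclusion $N_1\to\widetilde N$ extends to a map $N\to\widetilde N$ over $V_k$. This is a closed immersion, since it is one modulo $t$. It is an isomorphism wherever $N$ is flat over $V_k$, in particular on a dense open set.

The sheaf $\sO_{\widetilde N}$ is an iterated extension of copies of $\sO_{N_1}$. So it has no non-zero section which vanishes on a dense open set. Thus $N=\widetilde N$. For the same reason $R_k$ acts by scalars on all of $N$.
\end{proof}

\subsection{Construction of the deformation}

\begin{proof}[Proof of Theorem \ref{th:deform}(1)]
Let $O\subset X'$ be an affine open set over which $P$ has a section, and let $O_k$ be a smooth lift of $O$ to $V_k$. By Lemma \ref{lem:smooth} the section lifts to a map $O_k\to P_k$. The induced map $PGL_r\times O_k\to P_k|_O$ is an isomorphism modulo $t$ between flat $V_k$-schemes, so it is an isomorphism. Hence $X'_k=P_k/PGL_r$ is a smooth $V_k$-scheme lifting $X'$, and $P_k\to X'_k$ is a torsor. These schemes are compatible as $k$ varies.

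The obstruction to extending a lift of this torsor to $GL_r$ from level $k$ to level $k+1$ lies in $H^2(X',\sO)=0$. So there are compatible bundles $E'_k$ on $X'_k$, lifting $E'$, whose projective frame bundles are the $P_k$. The universal representation descends to a homomorphism
$$B_k\to\End(E'_k).$$
Since $\Ext^i(E',E')=0$ for $i>0$, the target is flat over $V_k$ with reduction $A'$. So this homomorphism is an isomorphism.

By Lemma \ref{lem:smooth} the action of $R_k$ defines a morphism $X'_k\to\Spec R_k$. It is proper, since its reduction is. An ample line bundle on $X'$ lifts to all the $X'_k$, again because $H^2(X',\sO)=0$. By \cite[5.1.4 and 5.4.5]{EGA}, the system $(X'_k,E'_k)$ comes from a projective $\hR$-scheme $\sX'$ and a bundle $\sE'$ on it. The scheme $\sX'$ is flat over $V$, and $\End(\sE')=\varprojlim B_k=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deform}(2)]
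The localization of $\hR$ at the prime $(t)$ is a discrete valuation ring, over which $B$ is free of rank $r^2$. So $Q$ has rank $r$. Let $f:\sX'_\eta\to\Spec S$ be the structure map. The algebra $f^*\End_S(Q)$ acts on the rank $r$ bundle $\sE'_\eta$. By Morita theory, $\sE'_\eta\cong f^*Q\otimes M$ as $B$-modules for a line bundle $M$ on $\sX'_\eta$.

By Lemma \ref{lem:lift}, $\sE'$ generates $D(\sX')$. Hence $M$ generates $D(\sX'_\eta)$, and so does $\sO$. Since $\mathrm{R}f_*\sO=\sO$, every object of $D(\sX'_\eta)$ is the pullback of a perfect complex of $S$-modules. In particular an $f$-ample line bundle has degree zero on every curve in a fibre. So $f$ is finite, and then $f_*\sO=\sO$ shows that it is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We return to the setting of section \ref{sec:facts}. Let $\hR$ be the $t$-adic completion of $\sO(\fY_\lambda)$. Let $\sX$, $\sX'_w$ and $\Gamma$ be the base changes of $\fX_\lambda$, $\fX'_{w\lambda}$ and $\Gamma_w$ from $\fY_\lambda$ to $\Spec\hR$. All three are flat over $V$, and over $t\neq0$ all three equal $\Spec S$. Their fibres over $t=0$ are $X$, $X'$ and $Z_w$.

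\subsection{Identification of the deformation}

\begin{Proposition}\label{prop:identify}
Let $\sX'$ be a deformation of $X'$ over $\hR$ with $\sX'_\eta=\Spec S$. Then for some $w\in W$ there is an isomorphism of $\hR$-schemes $\sX'\cong\sX'_w$ which is the identity on $X'$.
\end{Proposition}

\begin{proof}
The map $\sX'\to\Spec\hR$ is an isomorphism over $t\neq0$. It is also an isomorphism over the generic point of $Y$, whose local ring is a discrete valuation ring. So the local ring of $\sX'$ at each point of codimension one is a localization of $\hR$. Since $\sX'$ is normal, every derivation of $\hR$ extends to $\sO_{\sX'}$. The same is true of the Poisson bracket. The extended bracket restricts to the given bracket on $X'$, because it does so on a dense open set.

Thus the formal completion of $\sX'$ is a Poisson deformation of $X'$. By (N3) there is an isomorphism $\psi$ from it to the pullback of $\fX'$ along a formal arc $\varphi$, and $\psi$ is the identity on $X'$. Taking global functions, we see that $\varphi$ and $t\lambda$ give isomorphic Poisson deformations of $Y$. So they have the same image in $\h/W$. Since $V$ is a domain, this means that $\varphi=t\,w\lambda$ for some $w\in W$.

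It remains to make $\psi$ linear over $\hR$. On global functions it induces a $V$-algebra automorphism $g$ of $\hR$ which is the identity modulo $t$. Write $g=\exp(t\xi)$ for a $V$-linear derivation $\xi$ of $\hR$. We saw that $\xi$ extends to $\sO_{\sX'}$. So $\exp(t\xi)$ defines an automorphism $\gamma$ of the formal completion of $\sX'$, which is the identity on $X'$ and induces $g$. Then $\psi\gamma^{-1}$ is linear over $\hR$. It comes from an isomorphism $\sX'\cong\sX'_w$ by \cite[5.4.1]{EGA}.
\end{proof}

\subsection{Deformation of the equivalence}

\begin{Proposition}\label{prop:key}
Let $T$ be a tilting complex on $X$ and $E'$ a tilting bundle on $X'$. Fix an isomorphism of $R$-algebras $\End(T)\cong\End(E')$, and a lift $\sT$ of $T$ to $\sX$. Put $B=\End(\sT)$.

Then there are $w\in W$ and a lift $\sE'$ of $E'$ to $\sX'_w$ such that the given isomorphism lifts to an isomorphism of $\hR$-algebras $B\cong\End(\sE')$. Moreover there are $d\in\Z$, a finitely generated projective $S$-module $Q$ with an action of $B$, and a line bundle $\sL$ on $\sX'_w$, such that
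\begin{equation}\label{eq:generic}
\sT_\eta\cong Q[d]\quad\text{and}\quad\sE'_\eta\cong Q\otimes\sL_\eta
\end{equation}
compatibly with the actions of $B$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:lift}, $\sT_\eta$ is a non-zero perfect complex over the domain $S$ with no self-extensions in non-zero degrees. Localize it at a prime, and take a minimal free model with extreme terms in degrees $a\le b$. By Nakayama's lemma this complex has a non-zero self-extension of degree $b-a$. So $a=b$. Since $\Spec S$ is connected, $\sT_\eta\cong Q[d]$ for some projective module $Q$ and some $d$. Hence $B[1/t]=\End_S(Q)$.

Now Lemma \ref{lem:lift} allows us to apply both parts of Theorem \ref{th:deform} to $B$. By Proposition \ref{prop:identify} the resulting deformation is some $\sX'_w$. This scheme is regular, so $M$ extends to a line bundle $\sL$ on it.
\end{proof}

Both $\sT$ and $\sE'$ are tilting, so they give an equivalence $D(\sX)\cong D(\sX'_w)$. By (\ref{eq:generic}), over $t\neq0$ it is the tensor product with a shifted line bundle.

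\subsection{The map on Grothendieck groups}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Choose a tilting bundle $E'$ on $X'$ and put $A'=\End(E')$. Let $T=\Phi^{-1}(E')$. Lift $T$ by Lemma \ref{lem:lift}, and apply Proposition \ref{prop:key} to the isomorphism $\End(T)\cong A'$ induced by $\Phi$. This defines $w$, $d$ and $L=\sL|_{X'}$.

Lemma \ref{lem:sp}, applied to $\sX$ and $\sX'_w$, gives ring homomorphisms
$$\spe:K(S)\to K(X)\quad\text{and}\quad\spe':K(S)\to K(X').$$
The functor with kernel $\sO_\Gamma$ is the identity over $t\neq0$ and commutes with restriction to $t=0$. So $\mu_w\circ\spe=\spe'$.

The group $K(X')$ is generated by the classes of objects in $\add E'$. Hence $K(X)$ is generated by the classes of the summands $T_e\subset T^{\oplus m}$, where $e$ runs over the idempotent $m\times m$ matrices over $A'$. The image $\Phi(T_e)$ is the corresponding summand $E'_e$. Lift $e$ to an idempotent matrix over $B$, and let $Q_e\subset Q^{\oplus m}$ be its image. By (\ref{eq:generic}),
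$$[T_e]=(-1)^d\spe[Q_e]\quad\text{and}\quad[E'_e]=[L]\cdot\spe'[Q_e].$$
So $[\Phi(T_e)]=(-1)^d[L]\cdot\mu_w[T_e]$, as required.
\end{proof}

\subsection{The class of the kernel}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
We keep the notation of the previous proof. Choose also a tilting bundle $E$ on $X$ and a lift $\sE$ to $\sX$. Put $A=\End(E)$ and
$$\Lambda=\End(\sE)\otimes_{\hR}B^{\mathrm{op}},\qquad\Lambda_0=\Lambda/t\Lambda=A\otimes_RA'^{\,\mathrm{op}}.$$
The functor $F\mapsto\mathrm{R}\Gamma(X\times X',F\otimes(E\boxtimes E'^\vee))$ is an $R\otimes R$-linear equivalence onto the bounded derived category of finitely generated $A\otimes A'^{\,\mathrm{op}}$-modules. It matches the complexes supported on $Z$ with those supported on the diagonal of $Y\times Y$. By d\'evissage it induces an isomorphism $K(Z)\cong K(\Lambda_0)$. We compare the two classes in $K(\Lambda_0)$.

The image of $[\sK]$ is the alternating sum of the bimodules
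$$\Hom(E',\Phi(E)[i])=\Hom(T,E[i]).$$
The long exact sequence for multiplication by $t$ on the $\Lambda$-modules $\Hom(\sT,\sE[i])$ shows that this sum is
$$\sum_i(-1)^i\spe\,[\Hom(\sT_\eta,\sE_\eta[i])]=(-1)^d\spe\,[\Hom_S(Q,\sE_\eta)].$$

The image of $[\sO_{Z_w}\otimes L]$ is the alternating sum of the bimodules
$$H^i(Z_w,E\boxtimes(E'^\vee\otimes L)).$$
Since $\Gamma$ is flat over $V$, the same argument applies to the finitely generated $\Lambda$-modules $H^i(\Gamma,\sE\boxtimes(\sE'^\vee\otimes\sL))$. After inverting $t$ these vanish for $i\neq0$, because $\Gamma_\eta=\Spec S$. For $i=0$ we get $\Hom_S(Q,\sE_\eta)$ by (\ref{eq:generic}). So the second class is $\spe\,[\Hom_S(Q,\sE_\eta)]$, and the theorem follows.
\end{proof}

\section{Applications}

\subsection{The support of a kernel}

Let $\sK$ be a complex supported on $Z$. Its {\bf multiplicity} along a component of $Z$ is the alternating sum of the lengths of its cohomology sheaves at the generic point of that component. It depends only on the class of $\sK$ in $K(Z)$. By (K1), every component of $Z_w$ is a component of $Z$.

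\begin{Corollary}\label{cor:graph}
Suppose that the birational map $X\dashrightarrow X'$ is not an isomorphism. Then no equivalence over $Y$ has a kernel supported on the closure of its graph.

In particular, if $X\xleftarrow{p}\widetilde X\xrightarrow{q}X'$ is a common resolution, then $\mathrm{R}q_*(\mathrm{L}p^*(-)\otimes^{\mathrm{L}}G)$ is not an equivalence for any $G\in D(\widetilde X)$.
\end{Corollary}

\begin{proof}
By Theorem \ref{th:main}, the kernel has non-zero multiplicity along every component of some $Z_w$. So it is enough to show that $Z_w$ is reducible.

The smooth varieties $\fX_\lambda$ and $\fX'_{w\lambda}$ have a common open subset $\Omega$, consisting of the points over $t\neq0$ and the points over the smooth locus of $Y$. Its complement has codimension at least two in each. Suppose that $Z_w$ is irreducible. Then the complement of $\Omega$ in $\Gamma_w$ also has codimension at least two.

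Take an ample line bundle on $\fX'_{w\lambda}$, and extend its restriction to $\Omega$ over $\fX_\lambda$. The pullbacks of the two bundles to the normalization of $\Gamma_w$ agree in codimension one, so they are isomorphic. Hence a curve contracted by the first projection is contracted by the second. There is no such curve, since the normalization is finite over the product. So $\Gamma_w\to\fX_\lambda$ is finite and birational, and it is an isomorphism. By symmetry so is $\Gamma_w\to\fX'_{w\lambda}$. Restricting to $t=0$, we find that $X\dashrightarrow X'$ is an isomorphism, a contradiction.
\end{proof}

\subsection{Tilting bundles with a given algebra}

\begin{Corollary}\label{cor:tilting}
Let $A$ be an $R$-algebra. Consider pairs consisting of a tilting bundle $E'$ on $X$ and an isomorphism of $R$-algebras $A\cong\End(E')$. Up to isomorphism and tensoring with line bundles, there are at most $|W|$ such pairs.
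\end{Corollary}

\begin{proof}
Fix one such pair, with bundle $T$, and fix a lift $\sT$. Proposition \ref{prop:key}, with $X'=X$, assigns to any pair an element $w$ and a bundle $\sE'$ on $\sX'_w$ with $\End(\sE')\cong B$.

Suppose that two pairs give the same $w$, with bundles $\sE'_1$ and $\sE'_2$. The map $\sX'_w\to\Spec\hR$ is an isomorphism on an open set whose complement has codimension at least two. On this open set both bundles split the Azumaya algebra $B$. So there $\sE'_2\cong\sE'_1\otimes M$ as $B$-modules, for a line bundle $M$. Since $\sX'_w$ is regular, both $M$ and the isomorphism extend to all of $\sX'_w$. Now restrict to $t=0$.
\end{proof}

\subsection{Stratified Mukai flops}

Let $0<2k\le N$, and let $Y$ be the variety of $N\times N$ matrices with square zero and rank at most $k$. It has the resolutions $X=T^\star\bG(k,N)$ and $X'=T^\star\bG(N-k,N)$, and $Z$ has $k+1$ components. The singular locus of $Y$ has codimension $2(N-2k+1)$. So $W$ is trivial if $2k<N$. If $2k=N$ then $X=X'$ and $W=\Z/2$.

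Cautis, Kamnitzer and Licata construct an equivalence $\mathsf{T}:D(X)\to D(X')$ which lifts the reflection element of $SL_2$. Its kernel $\sK_{\mathsf{T}}$ is a sheaf. It has a filtration with one quotient for each component of $Z$, namely the pushforward of a line bundle from the normalization of that component \cite[section 6]{CKL}. Thus $\sK_{\mathsf{T}}$ is pure and has length one at each generic point of $Z$. So it is annihilated by the ideal of $Z$, and $\mathsf{T}$ is an equivalence over $Y$.

\begin{Corollary}\label{cor:mukai}
Let $\Phi:D(X)\to D(X')$ be an equivalence over $Y$.
\begin{enumerate}
\item If $2k<N$, then $[\Phi]=\pm[\sO(m)]\cdot[\mathsf{T}]$ for some $m\in\Z$. Any kernel of $\Phi$ supported on $Z$ has class $\pm[\sK_{\mathsf{T}}\otimes\sO_{X'}(m)]$ in $K(Z)$. In particular it has the same multiplicity $\pm1$ along all $k+1$ components.
\item If $2k=N$, then the same statements about classes hold either for $\mathsf{T}$, or for the identity functor in place of $\mathsf{T}$.
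\end{enumerate}
\end{Corollary}

\begin{proof}
The group $\Pic(X')$ is generated by $\sO(1)$. For (1), apply Theorem \ref{th:main} to both $\Phi$ and $\mathsf{T}$. For (2), note that $Z_1$ is the diagonal. Since $\sK_{\mathsf{T}}$ has multiplicity one along $k+1\ge2$ components, $\mathsf{T}$ corresponds to the non-trivial element of $W$.
\end{proof}

The stratified Mukai flops of types $D$ and $E_6$ are also small, so $W$ is trivial for them too. By Theorem \ref{th:main}, any two equivalences over $Y$ across one of these flops agree on K-theory up to a sign and a line bundle.

\subsection{The Springer resolution}

Let $G$ be a semisimple group and let $X$ be the cotangent bundle of its flag variety. Then $\fX$ is the Grothendieck--Springer resolution, $W$ is the Weyl group of $G$, and $\Pic(X)$ is the weight lattice. For a simple reflection $s$, the kernel $\sO_{Z_s}$ gives an autoequivalence, namely a generator of the affine braid group action of \cite{BR}. So in this case the bound of Theorem \ref{th:main} is attained.

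\begin{Corollary}
An automorphism of the Grothendieck group of the Springer resolution lifts to an autoequivalence over the nilpotent cone if and only if it is, up to sign, the action of an element of the extended affine Weyl group.
\end{Corollary}

\end{document}
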